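\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\renewcommand{\P}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sN}{\mathcal N}
\newcommand{\sV}{\mathcal V}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\pr}{\mathrm{pr}}

\title[Maximality of complete intersection variations]{Complete intersection variations of Hodge level at least two are maximal, except in type $(2,4)$}
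\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\V$ be the variation of Hodge structure on the primitive cohomology of the smooth $n$-dimensional complete intersections of a given multidegree in projective space, and suppose that its Hodge level is at least two. We show that $\V$ is contained in no larger variation of Hodge structure, unless the multidegree is $(2,4)$ and $n$ is even. In that case $\V$ is a divisor in the variation of the double covers of $\P^{n+2}$ branched along a quartic. This settles for all complete intersections the maximality problem studied by Carlson and Donagi for hypersurfaces. The proof determines the centralizer of the infinitesimal variation of Hodge structure at every smooth member.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The period map of a family of curves takes values in a Siegel space and is subject to no differential condition. The Jacobians of genus $g\geq 4$ therefore lie in a strictly larger family of Hodge structures. In higher weight, Griffiths transversality changes the picture, and a geometric family may admit no enlargement at all. When this happens, one has a local answer to the Schottky problem: a variation of Hodge structure which contains the family consists, near it, of Hodge structures of members of the family. Carlson and Donagi \cite{CD} discovered this phenomenon for hypersurfaces. It is not explained by the general bounds on the dimension of a variation. Quintic surfaces, for instance, have $40$ moduli, while their period domain contains horizontal submanifolds of dimension $88$ (see \cite{Ca1}).

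Fix $n\geq 2$ and integers $2\leq d_1\leq\cdots\leq d_c$. Let $U$ be the space of tuples $F=(F_1,\dots,F_c)$ of forms of these degrees which define a smooth complete intersection $X\subset\P^{n+c}$. We call $(d_1,\dots,d_c)$ the type of $X$. The primitive cohomology groups $H^n(X,\R)_{\pr}$ form a polarized variation of Hodge structure (PVHS) $\V$ over $U$.

\begin{question}\label{question}
For which $n$ and $(d_1,\dots,d_c)$ is $\V$ maximal?
\end{question}

The Hodge level of $\V$ is the largest $|p-q|$ with $H^{p,q}(X)_{\pr}\neq0$. If it is at most one, the period domain is a point or a Siegel space, and the question only asks whether the period map is dominant. We answer it in all the other cases.

\begin{theorem}\label{thm:main}
If the Hodge level is at least two, then $\V$ is maximal, unless the type is $(2,4)$ and $n$ is even.
\end{theorem}

The precise meaning is as follows. The \emph{period dimension} $\pd\W$ of a PVHS $\W$ over a connected complex manifold $B$ is the generic rank of the differential of its period map. We call $\W$ an \emph{extension} of $\V$ if there are a nonempty analytically open set $U'\subset U$ and a holomorphic map $\iota:U'\to B$ with $\iota^*\W\simeq\V|_{U'}$ as real PVHS. Then $\V$ is \emph{maximal} if $\pd\W=\pd\V$ for every extension $\W$. No algebraicity or integrality is required of $\W$. Singular horizontal subvarieties of the period domain are covered by passing to a resolution.

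The theorem of \cite{CD} concerns hypersurfaces in projective space, and Carlson \cite{Ca2} extended it to sufficiently ample hypersurfaces in certain other varieties. An ampleness hypothesis of this kind does not decide Question \ref{question} for a given type with $c\geq2$, and we know of no earlier treatment of arbitrary types. The exception in Theorem \ref{thm:main} does occur, in every even dimension.

\begin{theorem}\label{thm:exception}
Suppose that the type is $(2,4)$ and $n$ is even. Then $\V$ has an extension of period dimension $\pd\V+1$. Up to a Tate twist, its general fiber is the primitive cohomology of a double cover of $\P^{n+2}$ branched along a smooth quartic. No extension of $\V$ has larger period dimension.
\end{theorem}

For example, the $44$-dimensional variation of surfaces of type $(2,4)$ in $\P^4$ lies in the $45$-dimensional variation of quartic double fourfolds. Outside this series we obtain the Schottky-type statement mentioned above.

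\begin{corollary}\label{cor:local}
Suppose that the Hodge level is at least two, and exclude the type $(2,4)$ with $n$ even. Let $\W$ be an extension of $\V$ and let $F\in U'$. Then near $\iota(F)$ the variation $\W$ is the primitive cohomology of a holomorphic family of smooth complete intersections of the given dimension and type.
\end{corollary}

\begin{proof}
Let $p$ be a local period map of $\W$, so that $p\circ\iota$ is a local period map of $\V$. By \eqref{eq:dimE} below, $p\circ\iota$ has constant rank $m=\pd\V$. By Theorem \ref{thm:main}, $p$ has rank at most $m$, hence exactly $m$ near $\iota(F)$. So $p$ maps a neighborhood of $\iota(F)$ onto a submanifold of dimension $m$, and $p\circ\iota$ is a submersion to this submanifold near $F$. Composing $p$ with a local section of this submersion gives a map $g$ to $U$ with $g^*\V\simeq\W$.
\end{proof}

As in \cite{CD}, we work with the infinitesimal variation of Hodge structure \cite{CGGH} at a single point. The classical tool for hypersurfaces is the symmetrizer lemma of Donagi and Green \cite{Do}, \cite{DG}. We replace it by a direct calculation with monomials in the bigraded Jacobian ring of Terasoma \cite{Te} and Konno \cite{Ko}. This calculation needs no positivity of $K_X$ and is exact enough to isolate the exceptions. The proof has three steps.

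\textbf{Step 1}: Let $E_X$ be the space of Higgs operators of $\V$ at $X$, and let $Z_X$ be its centralizer among the endomorphisms of Hodge type $(-1,1)$. The period dimension of an extension is at most $\dim Z_X$. We identify $Z_X$ with the dual of one graded piece of the tensor square of $H^n(X)_{\pr}$ over the algebra generated by $E_X$.

\textbf{Step 2}: In type $(2,4)$ with $n$ even, we degenerate a quartic to a double quadric. The monodromy on the double covers is trivial, and the limit Hodge structure is that of a complete intersection. This gives the extension in Theorem \ref{thm:exception}.

\textbf{Step 3}: The graded piece in Step 1 is spanned by factorizations of monomials. We decide when two factorizations of the same monomial give the same class, and which relations of the Jacobian ring are seen by the two factors. With Step 2, this yields the following result, from which Theorems \ref{thm:main} and \ref{thm:exception} follow.

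\begin{theorem}\label{thm:centralizer}
Let $X$ be a smooth complete intersection of Hodge level at least two. Then $Z_X=E_X$, except in the following two cases, where $E_X$ is a hyperplane in $Z_X$:
\begin{itemize}
\item[(a)] $X$ has type $(2,4)$ and even dimension;
\item[(b)] $X$ is a surface of type $(2,d)$ with $d\geq5$, and the quadric containing it is singular.
\end{itemize}
\end{theorem}

\section{Variations of Hodge structure coming from complete intersections}

Throughout the paper we put
$$
N=n+c,\qquad \sigma=\sum_{i=1}^c(d_i-1),\qquad k=\sigma-n-1,
$$
so that $X\subset\P^N$ and $K_X=\sO_X(k)$.

\subsection{The types of Hodge level at least two}

By \cite{Ra}, the complete intersections of dimension $n\geq2$ and Hodge level at most one are those of type $(2)$ or $(2,2)$, of type $(3)$ with $n=2,3,5$, of type $(4)$ or $(2,3)$ with $n=3$, and of type $(2,2,2)$ with $n$ odd. \emph{From now on these are excluded.} Listing the types with $\sigma\leq3$, we see that either $k=0$, or $X$ is a cubic fourfold, or we are in one of the following cases, in all of which $k\neq0$:
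\begin{itemize}
\item[(I)] $\sigma\geq4$ and $k\neq0$;
\item[(II)] type $(4)$, $n\geq4$;
\item[(III)] type $(3)$, $n\geq6$;
\item[(IV)] type $(2,2,2)$, $n\geq4$ even;
\item[(V)] type $(2,3)$, $n\geq4$.
\end{itemize}

\subsection{The Jacobian ring}

Give $S=\C[x_0,\dots,x_N,y_1,\dots,y_c]$ the bigrading
$$
\deg x_j=(0,1),\qquad \deg y_i=(1,-d_i).
$$
We call the second component of the bidegree the \emph{twist}. Put
$$
G_j=\sum_{i=1}^c y_i\frac{\partial F_i}{\partial x_j},\qquad J=(F_1,\dots,F_c,G_0,\dots,G_N),\qquad R=S/J.
$$
Here $F_i$ has bidegree $(0,d_i)$ and $G_j$ has bidegree $(1,-1)$. The tangent space of $U$ at $F$ is $S_{(1,0)}$. For $\xi\in S_{(1,0)}$, let $\theta_\xi$ be the Higgs field of $\V$ at $F$ in the direction $\xi$.

\begin{proposition}[\cite{Te}, \cite{Ko}]\label{prop:jacobian}
For $0\leq q\leq n$ there are isomorphisms
$$
H^{n-q,q}(X)_{\pr}\simeq M_q:=R_{(q,k)}.
$$
Under them, $\theta_\xi:M_q\to M_{q+1}$ is multiplication by $\gamma_q\xi$, where $\gamma_q\neq 0$ is a constant independent of $\xi$.
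\end{proposition}

We also need two dimensions.

\begin{proposition}\label{prop:dimensions}
Put $m=\sum_{i=1}^c h^0(\sO_X(d_i))-(N+1)^2+1$, which depends only on $n$ and the type.
\begin{itemize}
\item[(1)] $\dim R_{(1,0)}=m$, and the Kodaira--Spencer map induces an injection $R_{(1,0)}\to H^1(X,T_X)$.
\item[(2)] If $k\neq0$, then $\dim R_{(n-1,2k)}=m$.
\end{itemize}
\end{proposition}

The proof is given in Section \ref{subsec:dimensions}.

Flenner's infinitesimal Torelli theorem \cite{Fl} states that a nonzero class in $H^1(X,T_X)$ acts nontrivially on $\bigoplus_qH^{n-q,q}(X)$, for every smooth complete intersection of dimension $n\geq 2$ other than cubic surfaces and even-dimensional intersections of two quadrics. Embedded deformations act trivially on the non-primitive part. So the space $E_X=\{\theta_\xi\mid\xi\in S_{(1,0)}\}$ satisfies
\begin{equation}\label{eq:dimE}
\dim E_X=m=\pd\V\qquad\text{for every }F\in U.
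\end{equation}

\section{Centralizer and tensor square}

\begin{definition}
The \emph{centralizer} $Z_X$ is the space of all
$$
\varphi\in\bigoplus_{q=0}^{n-1}\Hom(M_q,M_{q+1})
$$
such that $\varphi\theta=\theta\varphi$ for all $\theta\in E_X$. Here all operators are zero on $M_n$.
\end{definition}

The Higgs operators of a variation of Hodge structure commute with each other, so $E_X\subset Z_X$. We do not ask $\varphi$ to respect the polarization.

\begin{lemma}\label{lem:bound}
Let $\W$ be an extension of $\V$, and let $X$ be defined by a point $F\in U'$. Then $\pd\W\leq\dim Z_X$.
\end{lemma}

\begin{proof}
Put $r=\pd\W$ and $b_0=\iota(F)$. Trivialize the Hodge bundles of $\W$ near $b_0$, and let $E_b$ be the space of Higgs operators of $\W$ at $b$. The points with $\dim E_b=r$ are dense. Choose a sequence of them tending to $b_0$ along which $E_b$ converges in the Grassmannian. The limit $E$ has dimension $r$ and consists of commuting operators. By continuity of the Higgs field, $E\supset E_{b_0}\supset E_X$. Hence $E\subset Z_X$.
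\end{proof}

Let $P$ be the quotient of $\bigoplus_{q=0}^{n-1}M_q\otimes M_{n-1-q}$ by the relations
\begin{equation}\label{eq:move}
[\xi u,v]=[u,\xi v]\qquad(\xi\in S_{(1,0)},\ u\in M_q,\ v\in M_{n-2-q},\ 0\leq q\leq n-2),
\end{equation}
where $[u,v]$ denotes the class of $u\otimes v$.

\begin{proposition}\label{prop:dual}
$Z_X$ is isomorphic to the dual space of $P$.
\end{proposition}

\begin{proof}
The polarization $\langle\ ,\ \rangle$ pairs $M_{q+1}$ perfectly with $M_{n-1-q}$. So giving $\varphi$ is the same as giving the bilinear forms $\beta_q(u,v)=\langle\varphi u,v\rangle$ on $M_q\times M_{n-1-q}$, for $0\leq q\leq n-1$. The operators $\theta_\xi$ are skew for the polarization. By Proposition \ref{prop:jacobian}, $\varphi$ therefore commutes with $\theta_\xi$ if and only if
$$
\gamma_q\,\beta_{q+1}(\xi u,v)=-\gamma_{n-2-q}\,\beta_q(u,\xi v)
$$
for all $u\in M_q$, $v\in M_{n-2-q}$ and $0\leq q\leq n-2$. Define $\lambda_0=1$ and $\lambda_{q+1}=-\lambda_q\gamma_q/\gamma_{n-2-q}$. The condition says exactly that the functional $\sum_q\lambda_q\beta_q$ respects the relations \eqref{eq:move}.
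\end{proof}

Multiplication in $R$ induces a linear map $\mu:P\to R_{(n-1,2k)}$. The main calculation of the paper, carried out in Section \ref{subsec:monomials}, is the following.

\begin{proposition}\label{prop:mu}
Assume one of \textup{(I)--(V)}. Then $\mu$ is injective outside the cases \textup{(a)} and \textup{(b)} of Theorem \ref{thm:centralizer}. In case \textup{(a)} its kernel has dimension at most one. In case \textup{(b)} it is surjective with a one-dimensional kernel.
\end{proposition}

\section{Quartic double covers}

In this section the type is $(2,4)$ and $n$ is even, so $N=n+2$ is even and $N\geq4$. Since
$$
h^0(\sO_X(2))=\binom{N+2}{2}-1,\qquad h^0(\sO_X(4))=\binom{N+4}{4}-\binom{N+2}{2}-1,
$$
we have
\begin{equation}\label{eq:m24}
m+1=\binom{N+4}{4}-(N+1)^2.
\end{equation}
This is the number of moduli of quartics in $\P^N$. The degeneration used below is the one which, for $N=2$, classically takes plane quartics to hyperelliptic curves.

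\begin{proposition}\label{prop:quartic}
Every $F\in U$ for which the quadric $Q=\{F_1=0\}$ is smooth has a neighborhood $U'$ over which $\V$ has an extension of period dimension $m+1$.
\end{proposition}

\begin{proof}
Let $U'$ be a small ball around the given point and $\Delta$ a small disc. For $(F,t)\in U'\times\Delta$, let $Y_{F,t}$ be the hypersurface
$$
z^2=F_1^2+tF_2
$$
in the total space of $\sO_{\P^N}(2)$.

\emph{A semistable model.} With $z_\pm=z\pm F_1$, the equation reads $z_+z_-=tF_2$. The fiber at $t=0$ consists of two copies of $\P^N$ meeting along $Q$. As $Q$ and $X$ are smooth, $z_+,z_-$ are part of a local coordinate system along $Q$, and $z_+,z_-,F_2$ are part of one along $X$. Blow up the ideal $(z_+,t)$ in the total space of the family. Near a point of $X$ the two charts are
$$
z_+=ts,\ \ F_2=sz_-\qquad\text{and}\qquad t=sz_+,\ \ z_-=sF_2.
$$
So we obtain a projective semistable degeneration, depending holomorphically on $F$. Its central fiber is $Y_0=Y'\cup Y''$, where $Y'=\P^N$, $Y''$ is the blow-up of $\P^N$ along $X$, and $Y'\cap Y''\simeq Q$. The exceptional divisor of $Y''$ meets $Q$ transversally along $X$. By properness, after shrinking $U'$ and $\Delta$, all $Y_{F,t}$ with $t\neq0$ are smooth.

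\emph{The limit.} We use the weight spectral sequence of \cite{St1}. For a central fiber with two components, it shows that the limit mixed Hodge structure $H^N_{\lim}$ has weights in $\{N-1,N,N+1\}$, and that the pieces of weight $N\pm1$ are, up to twist, subquotients of $H^{N-1}(Q)$. The piece of weight $N$ is the middle cohomology of
$$
H^{N-2}(Q)(-1)\longrightarrow H^N(Y')\oplus H^N(Y'')\longrightarrow H^N(Q),
$$
where the maps are given by Gysin maps and restrictions.

The quadric $Q$ has odd dimension $N-1$, so $H^{N-1}(Q)=0$. Hence $H^N_{\lim}$ is pure and the monodromy, which is unipotent, is trivial. Put $\rho=\dim H^n(X)_{\pr}$. The three terms above have dimensions $1$, $\rho+3$ and $1$. Looking at $Y'$ shows that the first map is injective and the second is surjective. Thus $\dim H^N_{\lim}=\rho+1$. The primitive part is the orthogonal complement of $h^{N/2}$, where $h$ is the hyperplane class, so it has dimension $\rho$.

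For $\alpha\in H^n(X)_{\pr}$, pull $\alpha$ back to the exceptional divisor and push it forward to $H^N(Y'')$. The restriction of this class to $Q$ is the Gysin image of $\alpha$ under $X\subset Q$, which is zero because $\alpha$ is primitive. By the Mayer--Vietoris sequence, the class extends uniquely to a class on $Y_0$ which vanishes on $Y'$. Let $\tilde\alpha\in H^N_{\lim}$ be its specialization. Specialization is a morphism of mixed Hodge structures and respects cup products, so
$$
\int\tilde\alpha\,\tilde\beta=-\int_X\alpha\beta,\qquad \int\tilde\alpha\,h^{N/2}=0.
$$
Comparing dimensions, we see that $\alpha\mapsto\tilde\alpha$ is an isomorphism of Hodge structures
$$
H^n(X)_{\pr}\xrightarrow{\ \sim\ }(H^N_{\lim})_{\pr}(1).
$$
It is topological, hence flat in $F$. It respects the polarizations, since the signs $(-1)^{n(n-1)/2}$ and $(-1)^{N(N-1)/2}$ in their definitions are opposite.

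A PVHS on $U'\times\Delta^*$ with trivial monodromy extends to a PVHS on $U'\times\Delta$, whose fibers at $t=0$ are the limit Hodge structures \cite[\S4]{Sc}. So the groups $H^N(Y_{F,t})_{\pr}(1)$ extend to a PVHS $\W$ on $U'\times\Delta$, and $\W|_{U'\times\{0\}}\simeq\V|_{U'}$.

\emph{The period dimension.} For fixed $t\neq0$, the quartic $f=F_1^2+tF_2$ runs through an open set of quartic forms. Put $A=\C[x_0,\dots,x_N]/(\partial f/\partial x_j)$. By \cite{St2}, \cite{Tu}, the primitive $(N-p,p)$-cohomology of $z^2=f$ is $A_{4p-N+1}$, and the Higgs operators are, up to nonzero constants, the multiplications by elements of $A_4$. Choose $p$ with $0\leq4p-N+1\leq3$. The ring $A$ is Gorenstein, generated in degree one, with socle in degree $2N+2$. A nonzero element of $A_4$ does not annihilate $A_{2N-2}$, and therefore does not annihilate $A_{4p-N+1}$. So $\pd\W=\dim A_4$. The partial derivatives of $f$ form a regular sequence of cubics, and \eqref{eq:m24} gives $\dim A_4=m+1$.
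\end{proof}

\section{Maximality of the period map}

\begin{proof}[Proof of Theorem \ref{thm:centralizer}]
Suppose first that $k=0$ or that $X$ is a cubic fourfold, and put $e=1$ or $e=y_1$ respectively. Every monomial of twist $k$ is the product of $e$ with monomials of bidegree $(1,0)$. So $e$ generates $\bigoplus_qM_q$ under $E_X$. Given $\varphi\in Z_X$, there is a $\theta\in E_X$ with $\varphi(e)=\theta(e)$. Then $\varphi-\theta$ commutes with $E_X$ and kills $e$, so it is zero.

Now assume one of (I)--(V). By Propositions \ref{prop:dual} and \ref{prop:dimensions},
$$
m=\dim E_X\leq\dim Z_X=\dim P\leq m+\dim\ker\mu,
$$
and the last inequality is an equality if $\mu$ is surjective. Proposition \ref{prop:mu} gives $Z_X=E_X$ outside (a) and (b), and $\dim Z_X=m+1$ in case (b).

In case (a) it gives $\dim Z_X\leq m+1$. If the quadric is smooth, then $\dim Z_X\geq m+1$ by Proposition \ref{prop:quartic} and Lemma \ref{lem:bound}. Since $Z_X$ is the kernel of a linear map depending continuously on $F$, this lower bound holds on all of $U$.
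\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exception}]
Let $\W$ be an extension of $\V$ over $U'$. Clearly $\pd\W\geq\pd\V=m$. Case (b) is a proper closed condition, so we may choose $F\in U'$ outside it. Lemma \ref{lem:bound} and Theorem \ref{thm:centralizer} give $\pd\W\leq m$, except in case (a), where they give $\pd\W\leq m+1$. The latter value is attained by the extension constructed in Proposition \ref{prop:quartic}.
\end{proof}

\section{Two computations}

It remains to prove Propositions \ref{prop:dimensions} and \ref{prop:mu}.

\subsection{Computation of dimensions}\label{subsec:dimensions}

This is a standard use of Koszul complexes, as in \cite{Fl}. Put $\sV=\sO_X(1)^{\oplus(N+1)}$ and $\sN=\bigoplus_i\sO_X(d_i)$. The Jacobian matrix of $F$ defines a surjection $\sV\to\sN$. Its kernel $\Sigma$ has rank $n+1$ and determinant $\sO_X(-k)$, and there is an exact sequence
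$$
0\to\sO_X\to\Sigma\to T_X\to0.
$$
For each $q\geq1$ we have the exact complex
\begin{equation}\label{eq:koszul}
0\to\wedge^q\Sigma\to\wedge^q\sV\to\wedge^{q-1}\sV\otimes\sN\to\cdots\to\sV\otimes\Sym^{q-1}\sN\to\Sym^q\sN\to0.
\end{equation}
All its terms but the first are sums of line bundles $\sO_X(\ell)$. These satisfy $H^i(\sO_X(\ell))=0$ for $0<i<n$, and their global sections are restrictions of forms. After twisting by $\sO_X(\ell)$, the cokernel of the last map on global sections is $R_{(q,\ell)}$. Breaking \eqref{eq:koszul} into short exact sequences gives
\begin{equation}\label{eq:Rq}
R_{(q,\ell)}\simeq H^q(\wedge^q\Sigma(\ell))\qquad(1\leq q\leq n-1).
\end{equation}
In the same way, the dual of \eqref{eq:koszul} shows that, for every $\ell$,
\begin{equation}\label{eq:dualkoszul}
H^1(\wedge^{n-2}\Sigma^*(\ell))=0,\qquad H^0(\wedge^{n-1}\sV^*(\ell))\twoheadrightarrow H^0(\wedge^{n-1}\Sigma^*(\ell)).
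\end{equation}

The local sections of $\wedge^p\Sigma^*(\ell)$ are the $p$-forms on the punctured cone over $X$ which are homogeneous of degree $\ell$. Contraction with the Euler field gives an exact sequence
$$
0\to\Omega_X^p(\ell)\to\wedge^p\Sigma^*(\ell)\to\Omega_X^{p-1}(\ell)\to0.
$$
If $\ell\neq0$, then by Cartan's formula $\alpha\mapsto d\alpha/\ell$ splits it as a sequence of sheaves of vector spaces. Hence
\begin{equation}\label{eq:split}
H^1(\wedge^p\Sigma^*(\ell))\simeq H^1(\Omega^p_X(\ell))\oplus H^1(\Omega_X^{p-1}(\ell))\qquad(\ell\neq0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:dimensions}]
(1) By \eqref{eq:Rq}, $R_{(1,0)}=H^1(\Sigma)$. The Kodaira--Spencer map is, up to sign, the natural map $H^1(\Sigma)\to H^1(T_X)$, which is injective because $H^1(\sO_X)=0$. Moreover
$$
\dim R_{(1,0)}=h^0(\sN)-h^0(\sV)+h^0(\Sigma),
$$
so we must show that $h^0(\Sigma)=1$. The sheaf $T_X=\Omega_X^{n-1}(-k)$ is contained in $\wedge^{n-1}\Sigma^*(-k)$, and $\wedge^{n-1}\sV^*(-k)$ is a sum of copies of $\sO_X(2-\sigma)$. If $\sigma\geq3$, then \eqref{eq:dualkoszul} gives $H^0(T_X)=0$, and so $h^0(\Sigma)=1$. Otherwise $X$ is a cubic. The partial derivatives of $F_1$ then have no linear syzygies, so the Euler field spans $H^0(\Sigma)$.

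(2) By \eqref{eq:Rq} and Serre duality, $R_{(n-1,2k)}$ is dual to $H^1(\wedge^{n-1}\Sigma^*(-k))$. By \eqref{eq:split}, this group is $H^1(T_X)\oplus H^1(\Omega_X^{n-2}(-k))$. The second summand is also a summand of $H^1(\wedge^{n-2}\Sigma^*(-k))$, which vanishes by \eqref{eq:dualkoszul}. So $\dim R_{(n-1,2k)}=h^1(T_X)$. On the other hand $\Sigma\simeq\wedge^n\Sigma^*(-k)$, and \eqref{eq:split} gives
$$
m=h^1(\Sigma)=h^1(\sO_X)+h^1(T_X)=h^1(T_X).\qedhere
$$
\end{proof}

\subsection{Computations with monomials}\label{subsec:monomials}

Throughout this subsection we assume one of (I)--(V).

If the type is $(2,d)$, we normalize the coordinates. The singular locus of the quadric $F_1=0$ is a linear space disjoint from $F_2=0$, so it is empty or a point. We may therefore assume
$$
F_1=\tfrac12\sum_{j\in\Lambda}x_j^2,\qquad \Lambda=\{0,\dots,N\}\ \text{ or }\ \Lambda=\{1,\dots,N\}.
$$
Then
\begin{equation}\label{eq:Gj}
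G_j=y_1x_j+y_2\,\partial F_2/\partial x_j\qquad(j\in\Lambda).
\end{equation}
If $0\notin\Lambda$, then $x_0^d$ occurs in $F_2$ and $G_0=y_2\,\partial F_2/\partial x_0$.

A \emph{splitting} of a monomial $w$ of bidegree $(n-1,2k)$ is an ordered pair $(u,v)$ of monomials of twist $k$ with $uv=w$. The classes $[u,v]$ of all splittings span $P$.

\begin{lemma}\label{lem:splittings}
All splittings of a given monomial have the same class in $P$.
\end{lemma}

\begin{proof}
Let $w=y_{i_1}\cdots y_{i_{n-1}}x_{j_1}\cdots x_{j_s}$ be a monomial which has a splitting, and put $e_\nu=d_{i_\nu}\geq2$. Since $w$ has twist $2k$,
\begin{equation}\label{eq:s}
s=2k+\sum_\nu e_\nu=2\sigma-4+\sum_\nu(e_\nu-2).
\end{equation}
For $I\subset\{1,\dots,n-1\}$ put $a(I)=k+\sum_{\nu\in I}e_\nu$, and call $I$ \emph{admissible} if $0\leq a(I)\leq s$. Every splitting arises from an admissible $I$ and a subset $K\subset\{1,\dots,s\}$ with $a(I)$ elements, by taking
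$$
u=\prod_{\nu\in I}y_{i_\nu}\prod_{l\in K}x_{j_l}.
$$
Let $\Gamma$ be the graph whose vertices are the admissible sets, two of them being adjacent if one is obtained from the other by adding one element. As $a(I)+a(I^c)=s$, complements of admissible sets are admissible. So $\Gamma$ has at least two vertices.

\emph{The lemma holds for $w$ if $\Gamma$ is connected.} Let $I\subset I'$ be adjacent. If $K\subset K'$, then the splittings given by $(I,K)$ and $(I',K')$ differ by moving a monomial of bidegree $(1,0)$ from one factor to the other. They have the same class by \eqref{eq:move}. The inclusion graph between the subsets of $\{1,\dots,s\}$ of two different given sizes is connected. So all splittings arising from $I$ or $I'$ have the same class, and the assertion follows.

\emph{A criterion for connectedness.} Suppose that
\begin{itemize}
\item[$(*)$] for every admissible $I$ and all $\nu\in I$, $\nu'\notin I$, one of $I\setminus\{\nu\}$ and $I\cup\{\nu'\}$ is admissible.
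\end{itemize}
Then $\Gamma$ is connected. Indeed, let $I$ and $I'$ be admissible. If one contains the other, all sets between them are admissible. Otherwise apply $(*)$ with $\nu\in I\setminus I'$ and $\nu'\in I'\setminus I$, and use induction on the size of the symmetric difference.

If $(*)$ fails for $I,\nu,\nu'$, then $s+1-e_{\nu'}\leq a(I)\leq e_\nu-1$, and so
\begin{equation}\label{eq:fail}
s\leq e_\nu+e_{\nu'}-2.
\end{equation}
We compare this with \eqref{eq:s}. In case (I), $s\geq e_\nu+e_{\nu'}$. In case (II), $s=2n\geq8$. In case (III), $s=n-1\geq5$. So \eqref{eq:fail} is impossible in these cases. In case (IV), $s=2$, all $e_\nu$ equal $2$ and all $a(I)$ are even, so $(*)$ holds as well.

\emph{Case \textup{(V)}.} Here $k=2-n$ and $s=b+2$, where $b$ is the exponent of $y_2$ in $w$. If $b\geq3$, then \eqref{eq:fail} is impossible. If $n=4$, the admissible sets are the nonempty proper subsets of $\{1,2,3\}$, and $\Gamma$ is a hexagon. So assume $n\geq5$ and $b\leq2$. We use descending induction on $b$.

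Suppose first that $w$ is divisible by $x_j$ for some $j\in\Lambda$, and fix such a $j$. We claim that every splitting has the same class as one in which some factor is divisible by $y_1x_j$. By symmetry, suppose that $x_j$ divides $u$ and $y_1$ does not. If $y_2$ has exponent $b'\leq b$ in $u$, then $u$ has degree $3b'+2-n>0$ in $x$. This forces $b'=b=2$ and $n\leq7$, and
$$
u=y_2^2\,x^\alpha,\quad|\alpha|=8-n,\qquad v=y_1^{n-3}x^{\alpha'},\quad|\alpha'|=n-4.
$$
If $n=5$, move $y_2x^\alpha$ from $u$ to $v$. If $n=6$ or $7$, move $y_1$ and two of the variables $x$ from $v$ to $u$. This proves the claim.

In the factor divisible by $y_1x_j$, we may replace $y_1x_j$ by $-y_2\,\partial F_2/\partial x_j$, by \eqref{eq:Gj}. The class of the splitting becomes a linear combination of classes of splittings of the monomials in
$$
-\frac{w}{y_1x_j}\,y_2\,\frac{\partial F_2}{\partial x_j},
$$
with the coefficients of this polynomial. In these monomials $y_2$ has exponent $b+1$. By induction, the combination does not depend on the splitting of $w$.

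It remains to treat $w=y_1^{n-1-b}y_2^bx_0^{b+2}$ when $0\notin\Lambda$. If $b=0$, there is either one splitting, or there are two and they differ by moving $y_1x_0^2$. Let $b\geq1$. Then every splitting has the same class as one in which some factor is divisible by $y_2x_0^2$. Indeed, suppose that $y_2$ divides $u$ and $x_0^2$ does not. Then $x_0^2$ divides $v$, and since $k<0$, so does $y_2$ or $y_1$. In the first case there is nothing to do, and in the second we move $y_1x_0^2$ to $u$. Now the relation $G_0=0$ expresses $y_2x_0^2$ as a combination of monomials $y_2x_jx_l$ with $j\in\Lambda$. As before, the class becomes a fixed combination of classes of splittings of monomials which have already been treated.
\end{proof}

Next we compare $J_{(n-1,2k)}$ with its subspace
$$
J'=\sum_{q=0}^{n-1}J_{(q,k)}\cdot S_{(n-1-q,k)}.
$$

\begin{lemma}\label{lem:relations}
Outside the cases \textup{(a)} and \textup{(b)} we have $J_{(n-1,2k)}=J'$. In these two cases $J_{(n-1,2k)}=J'+\C\varepsilon$, where
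$$
\varepsilon=y_1^{n-1}F_2\ \text{ in case \textup{(a)}},\qquad \varepsilon=y_1x_0^{d-4}F_2\ \text{ in case \textup{(b)}}.
$$
In case \textup{(b)}, $\varepsilon\notin J'$.
\end{lemma}

\begin{proof}
The space $J_{(n-1,2k)}$ is spanned by products $G_jw$ and $F_iw$, where $w$ is a monomial. Such a product lies in $J'$ if $w$ has a divisor of twist $k$. Let $s$ be the degree of $w$ in $x$, and let $e_1,e_2,\dots$ be the degrees $d_i$ attached to its factors $y_i$, counted with multiplicity. A divisor of twist $k$ exists if $0\leq k+\sum_{\nu\in I}e_\nu\leq s$ for some $I$. This holds in either of the following situations:
\begin{itemize}
\item[(A)] $0\leq k\leq s$;
\item[(B)] $k<0$, and there is a set $I$ with $k+\sum_{\nu\in I}e_\nu\geq0$ and $e_\nu\leq s+1$ for all $\nu\in I$.
\end{itemize}
For (A) take the empty set. For (B) add the elements of $I$ one at a time, and stop when the sum first becomes nonnegative.

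\emph{The products $G_jw$.} Here $w$ has bidegree $(n-2,2k+1)$, so
$$
s=2\sigma-5+\sum(e_\nu-2),\qquad s-k-1=k+\sum e_\nu=\sigma+n-5+\sum(e_\nu-2)\geq0.
$$
If $k>0$, then (A) holds. If $k<0$, then (B) holds with $I$ the set of all indices. Indeed $s+1\geq e_\nu+2\sigma-6\geq e_\nu$ when $\sigma\geq3$, and $s=n-3\geq3$ in case (III). So $J'$ contains every element of bidegree $(n-1,2k)$ of the ideal $(G_0,\dots,G_N)$, and we may work modulo this ideal. In particular we may use the Euler relation
\begin{equation}\label{eq:euler}
\sum_id_iy_iF_i=\sum_jx_jG_j\equiv0.
\end{equation}

\emph{The products $F_iw$.} Here $w$ has bidegree $(n-1,2k-d_i)$. If $c=1$, then $y_1$ divides $w$, and \eqref{eq:euler} finishes the proof. Let $c\geq2$. Then $\sigma\geq d_i$, with equality only if the type is $(2,d)$ and $i=2$. We have $k+\sum e_\nu\geq\sigma+n-3>0$ and
$$
s=2\sigma-4-d_i+\sum(e_\nu-2),\qquad s-k=(\sigma-d_i)+(n-3)+\sum(e_\nu-2).
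$$

Suppose $k>0$. Then (A) holds unless $n=2$, the type is $(2,d)$, $i=2$ and $e_1=2$. In that case $w=y_1x^\alpha$ with $|\alpha|=d-4$. If some $x_j$ with $j\in\Lambda$ divides $w$, then \eqref{eq:Gj} replaces $w$ by a combination of monomials divisible by $y_2$, for which (A) holds. Otherwise either $d=4$, or $d\geq5$, $0\notin\Lambda$ and $w=y_1x_0^{d-4}$. We are then in case (a) or (b), and $F_2w=\varepsilon$.

Suppose $k<0$. We go through the remaining cases. When $c=2$, let $b$ be the exponent of $y_2$ in $w$.

\emph{Case \textup{(I)}.} We have $s+1\geq e_\nu+2\sigma-5-d_i$. As $\sigma\geq\max(4,d_i)$, condition (B) holds unless $\sigma=d_i=4$, that is, unless the type is $(2,4)$ and $i=2$. Then $k=3-n$ and $s=2b$. If $b\geq2$, (B) holds with all indices. If $b=1$, it holds with the indices of the $n-2$ factors $y_1$. If $b=0$, then $w=y_1^{n-1}$. For $n$ odd it has the divisor $y_1^{(n-3)/2}$ of twist $k$. For $n$ even we are in case (a), and $F_2w=\varepsilon$.

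\emph{Case \textup{(IV)}.} The product of any $(n-2)/2$ of the factors $y_l$ of $w$ has twist $k=2-n$.

\emph{Case \textup{(V)}.} If $i=2$, then $s=b-1$. So $y_2$ divides $w$, and \eqref{eq:euler} reduces us to $i=1$, where $s=b$. If $b\geq2$, (B) holds with all indices. If $b=1$, it holds with the indices of the $n-2$ factors $y_1$. If $b=0$, then $w=y_1^{n-1}$. For $n$ even it has the divisor $y_1^{(n-2)/2}$ of twist $k$. For $n$ odd, \eqref{eq:euler} gives
$$
F_1w\equiv-\tfrac32F_2\,y_2y_1^{n-2},
$$
and $y_2y_1^{n-2}$ has the divisor $y_2y_1^{(n-5)/2}$ of twist $k$.

Finally, consider case (b), where $n=2$ and $k=d-3$. Let $\psi:S\to\C[x_0,y_1]$ be the homomorphism which sets the other variables equal to zero. It kills $F_1$ and all $G_j$. If $F_2w$ has bidegree $(0,k)$ or $(1,k)$, then the monomial $w$ has twist $-3$ and degree at most one in $y$, so it is divisible by $y_2$. Thus $\psi$ kills $J_{(0,k)}$ and $J_{(1,k)}$, and hence $J'$. But $\psi(\varepsilon)\neq0$, because $x_0^d$ occurs in $F_2$.
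\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mu}]
Let $S'\subset S_{(n-1,2k)}$ be spanned by the monomials which have a splitting. It contains $J'$. By Lemma \ref{lem:splittings} there is a linear map $\pi:S'\to P$ with $\pi(uv)=[u,v]$ for all splittings. By bilinearity the same formula holds for all $u\in S_{(q,k)}$ and $v\in S_{(n-1-q,k)}$, so $\pi(J')=0$. The induced map $S'/J'\to P$ is inverse to the multiplication map $P\to S'/J'$. Therefore
$$
\ker\mu\simeq(S'\cap J)/J'\subset J_{(n-1,2k)}/J'.
$$
By Lemma \ref{lem:relations}, this space is zero outside (a) and (b), and has dimension at most one in case (a). In case (b) we have $k>0$, so the empty set is admissible for every monomial and $S'=S_{(1,2k)}$. Hence $\mu$ is surjective, and its kernel is spanned by the nonzero class of $\varepsilon$.
\end{proof}

\end{document}
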